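\documentclass[preprint,amsmath,amssymb]{revtex4-2}
\usepackage{changepage}
\begin{document}
\title{Electrically pumped entangled photons on chip near the loss limit of brightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{adjustwidth}{0.5cm}{0.5cm}
\textbf{Chip-scale entangled photon sources (EPS) are ranked by the pairs they emit per milliwatt of pump, but the largest value that a given waveguide allows has been worked out only for particular layouts. We derive it for arbitrary linear circuits, including resonators, modulators and pulsed pumps. At low gain, a circuit that delivers a fraction $\eta$ of its pairs has a rate of at most $4\eta(1-\eta)R_0$, where $R_0$ is fixed by the pump power, nonlinearity, bandwidth and propagation losses. The limit is sharp for every $\eta$. We also propose a diode-pumped polarization EPS in which a standing pump wave drives one poled lithium niobate waveguide. It ideally reaches three quarters of the limit, whereas a high-finesse ring with $\eta$ near one reaches at most about half. With published losses and an assumed mirror loss of 2\%, we predict $4.0\times10^{11}$ pairs/s/mW from 6 mm and $1.4\times10^{12}$ pairs/s/mW from 20 mm. These are 9 and 31 times the electrically pumped record in the same 73 nm band. The work is analytical, and no device has been built.}
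\end{adjustwidth}
\vspace{2em}

Entangled photons carry quantum correlations across satellite links~\cite{yin} and wavelength-multiplexed fiber networks~\cite{wengerowsky}. Outside the laboratory their source has to be small and run on little power. It should also lose few of the pairs it creates, since a photon without its partner adds only noise.

Electrical pumping on a hybrid chip was achieved with four-wave mixing in Si$_3$N$_4$~\cite{mahmudlu}. Jiao \textit{et al.} then joined a distributed feedback (DFB) laser to two periodically poled lithium niobate (PPLN) waveguides on thin-film lithium niobate (TFLN)~\cite{jiao}. Their spontaneous parametric down-conversion (SPDC) source gave $4.5\times10^{10}$ pairs/s/mW over 73 nm, with Bell-state fidelities above 96\%. We know of no brighter on-chip polarization EPS. Other TFLN designs~\cite{kim,shi} reach fidelities up to 99.8\% at lower brightness. Without polarization entanglement, a waveguide has produced $2.8\times10^{11}$ pairs/s/mW~\cite{xue}, and multichannel resonators have been demonstrated~\cite{chaudhari} and proposed~\cite{stefano}.

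Theory has treated these layouts one at a time. Pair rates are known for waveguides and rings~\cite{helt12}, including the effect of loss~\cite{antonosyan,helt15}. Vernon, Liscidini and Sipe showed that a microring must trade heralding rate against heralding efficiency~\cite{vernon}, which is the result closest to ours. Geometry-independent bounds exist for linear scattering~\cite{miller} and second-harmonic generation (SHG)~\cite{mohajan}. To our knowledge, no sharp bound of that kind has been given for broadband pair generation.

Here we prove such a bound and give an electrically pumped polarization EPS that comes close to it. At equal, high $\eta$, the design with low-loss mirrors is brighter than any high-finesse ring made from the same waveguide. We also show that time reversal keeps its two entangled amplitudes balanced in the presence of poling and thickness errors.

\textit{Design and model}---The proposed chip has a single type-0 PPLN waveguide of length $L$ between two Bragg mirrors for 780 nm. The grating period, about 0.19 $\mu$m, is too short to reflect telecom light, so the pump is resonant and the pairs are not. DFB light reaches the first mirror through a dichroic coupler. The forward and backward parts of the standing pump wave emit pairs from opposite ends. A polarization rotator combiner (PRC) maps the forward pairs to vertical and the backward pairs to horizontal polarization. At signal frequency $\nu$ the state is
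\begin{equation}
|\psi(\nu)\rangle\propto A_-(\nu)|\mathrm{H_sH_i}\rangle+A_+(\nu)|\mathrm{V_sV_i}\rangle .
\label{eq:state}
\end{equation}
Pump cavities~\cite{oberparleiter,volz} and bidirectional pumping of one crystal~\cite{konig,sagnac} are both known from bulk optics. Our contribution is to show how close their combination comes to the best possible source.

Let $\kappa^2$ be the normalized SHG efficiency of the waveguide. Let $\alpha_p$, $\alpha_s$ and $\alpha_i$ be its power attenuation coefficients, with $\alpha=(\alpha_s+\alpha_i)/2$. A mean on-chip pump power $P$ creates pairs at a rate $G$ in a signal band of width $B$, measured in hertz. Both photons survive at a rate $R$, and $\eta=R/G$ is the pair escape probability. We work at low gain, as high-fidelity pairs require. The pump is not amplified in the circuit, and only co-propagating waves are phase matched. The band is wide in the sense made precise in Supplementary Notes 1 and 2. For a resonator, this means that each resonance counts as one free spectral range.

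\textit{Brightness limit}---Consider any number of poled sections, of any lengths and poling patterns, joined by any linear network without gain. The network may be dispersive, resonant or modulated in time. Then
\begin{equation}
R\le 4\eta(1-\eta)R_0,\qquad R_0=\frac{\kappa^2PB}{\alpha_p(\alpha_s+\alpha_i)} .
\label{eq:limit}
\end{equation}
In particular, no circuit delivers more than $R_0$. The reason is that pair creation is linear in the two-photon amplitude inside the waveguide, while pair loss is quadratic in it. Miller \textit{et al.} made the same comparison between extinction and absorption for classical fields~\cite{miller}. We apply it in the two-photon space and combine it with the power balance of the pump (Supplementary Note 1).

For every $0<\eta<1$, an ideal phase-matched waveguide approaches equality in Eq.~(\ref{eq:limit}). The pump must be dissipated entirely in the poled region and must grow exponentially toward the output (Supplementary Note 3). The limit therefore cannot be lowered without further assumptions.

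Conventional resonators do not attain it. For $\alpha_s=\alpha_i$, a high-finesse ring obeys
\begin{equation}
R_{\rm ring}\le\frac{4\eta(1-\eta)R_0}{1+\sqrt{\eta}},
\label{eq:ring}
\end{equation}
even when it is fully poled and all its resonances are aligned (Supplementary Note 4). In a ring, one photon stays behind and is attenuated after its partner has left. In a waveguide the two leave together.

\textit{Ultrabright standing-wave source}---Suppose the pump loses an extra fraction $\delta$ of its power at each end of the cavity. It then survives one pass with probability $b=(1-\delta)e^{-\alpha_pL}$. An input mirror of reflectivity $b^2$ gives critical coupling, so no light returns to the laser on resonance. In a phase-matched band,
\begin{equation}
R=\kappa^2PB\,E\left(\frac{e^{-\alpha L}-e^{-\alpha_pL/2}}{\sigma}\right)^{2},\qquad
E=\frac{\sqrt{1-\delta}}{1-b},\qquad \sigma=\frac{\alpha_p}{2}-\alpha .
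\label{eq:rate}
\end{equation}
Here $E$ is the pump enhancement, and $R$ is counted at the ends of the poled section. The fraction of the pump dissipated in that section is $\zeta=E(1-e^{-\alpha_pL})$, which equals one for $\delta=0$. Supplementary Note 3 shows that
\begin{equation}
R\ge\tfrac34\,\zeta\,e^{-2\alpha_pL}\times4\eta(1-\eta)R_0 .
\label{eq:threequarters}
\end{equation}
For $\delta\ll\alpha_pL\ll1$, no circuit with the same waveguide and the same $\eta$ can improve on this design by more than about $4/3$. In that regime the design exceeds Eq.~(\ref{eq:ring}) for $\eta>1/9$, by a factor that tends to $3/2$ as $\eta\to1$.

Table~\ref{tab:rates} evaluates Eq.~(\ref{eq:rate}), with $\kappa$ calibrated to the pair rate measured in Ref.~\cite{jiao}. That work does not report propagation losses, so we use two published sets. Set A comes from a partly poled racetrack on a film of the same thickness and cut~\cite{chaudhari}. Set B comes from low-loss unpoled waveguides~\cite{desiatov,zhang} and is an optimistic projection.

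\begin{table}[ht]
\caption{Calculated performance in a 73 nm signal band, ahead of the PRC, for $\delta=2\%$. Set A has $\alpha_p=0.15$ and $\alpha=0.05$ cm$^{-1}$. Set B has $\alpha_p=0.014$ and $\alpha=0.006$ cm$^{-1}$. The gain is relative to Ref.~\cite{jiao}, the fraction is relative to Eq.~(\ref{eq:limit}), and $F$ follows from Eq.~(\ref{eq:balance}) with $m=1/2$.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
Set & $L$ (mm) & $E$ & $R/P$ (pairs/s/mW) & Gain & $\eta$ & Fraction & $F\ge$\\
\hline
A & 6 & 9.5 & $4.0\times10^{11}$ & 8.8 & 0.980 & 0.61 & 0.998\\
A & 20 & 3.6 & $1.4\times10^{12}$ & 31 & 0.934 & 0.68 & 0.983\\
B & 6 & 35 & $1.6\times10^{12}$ & 35 & 0.998 & 0.22 & 0.9999\\
B & 20 & 21 & $1.0\times10^{13}$ & 230 & 0.992 & 0.43 & 0.9998\\
\end{tabular}
\end{ruledtabular}
\end{table}

With set A, a single pump pass through 6 mm reaches about 6\% of the limit, and an ideal ring at the tabulated $\eta$ at most 51\%. The standing-wave source reaches 61--68\% even with lossy mirrors. A ring can exceed these two rates only by accepting a lower $\eta$. With set B, the mirrors account for most of the remaining gap.

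\textit{Polarization entanglement}---Let $\rho=\ln|A_+/A_-|$. Once the relative phase is compensated, the state in Eq.~(\ref{eq:state}) has Bell-state fidelity $F=(1+\operatorname{sech}\rho)/2\ge1-\rho^2/4$. Two separate waveguides have different fabrication errors, which make $\rho$ depend on frequency. In Ref.~\cite{jiao} their SHG peaks differ by 1.17 nm.

In the present design both amplitudes come from the same waveguide. Without loss, their phase-matching integrals are complex conjugates. With loss, let each integral retain at least a fraction $m$ of its lossless, fully phase-matched value. Then
\begin{equation}
\left|\rho-\tfrac12\ln\frac1b\right|\le\frac2m\sinh\frac{|\sigma|L}{2}.
\label{eq:balance}
\end{equation}
This holds for arbitrary dispersion, poling defects and slow variations of width or thickness, provided backscattering is negligible (Supplementary Note 5). The right side vanishes when $\alpha_p=\alpha_s+\alpha_i$.

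The constant $\frac12\ln(1/b)$ is the same in every channel. It can be offset by sending the stronger, forward pairs through the lossier port of the PRC. Removing it raises the second entry for $F$ in Table~\ref{tab:rates} to 0.997. The cavity does not filter the pairs, so Eq.~(\ref{eq:balance}) applies across the phase-matching band, which spans 259 nm on the signal side for the 6 mm waveguide of Ref.~\cite{jiao}.

\textit{Conclusion and discussion}---We have determined the largest broadband pair rate per unit pump power that any linear circuit can extract from a lossy nonlinear waveguide, at each value of the escape probability. One PPLN waveguide in a pump-only cavity ideally reaches three quarters of it and supplies both amplitudes of a Bell state. With losses already measured in TFLN, the predicted rate is 9 to 31 times that of Ref.~\cite{jiao} and also exceeds that of Ref.~\cite{xue}.

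The inequalities are proved within the stated model, but the entries of Table~\ref{tab:rates} are predictions and set no experimental record. They assume the mirror loss, a cavity tuned to the laser, and losses transferred from other chips. The 20 mm entries also assume phase matching along the whole length. The design does not improve the PRC, whose window and crosstalk still limit the bandwidth and fidelity in the output fiber. It lowers the pump power needed for a given flux without removing the multipair noise at that flux.

\newpage
\begin{center}
{\large\textbf{Supplementary Materials for: Electrically pumped entangled photons on chip near the loss limit of brightness}}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Note 1: Proof of the brightness limit}

Let $X$ be the set of positions in the nonlinear waveguides, with each waveguide counted once for each direction. It includes a short stretch of length $\ell$ downstream of each poled section. Photon $j=s,i$ has state space $L^2(X)\oplus K_j$, where $K_j$ holds the rest of the circuit, including other polarizations and the output guides. Let $\Pi_j$ project onto $L^2(X)$.

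The linear circuit is described by arbitrary self-adjoint operators $H_j(t)$, with $\hbar=1$, and by Markovian loss operators
\begin{equation}
\Gamma_j(t)\ge v\alpha_j\Pi_j .
\label{eq:loss}
\end{equation}
We use one group velocity $v$ to convert rates per length into rates per time, and take $\kappa$ and $\alpha_j$ as constant over the band. The dispersion in $H_j$ is unrestricted. Discarded ports are terminated by absorbers.

Let $|p(x,t)|^2$ be the local pump power. The usual SPDC interaction, restricted to a band of signal wavevectors, is
\begin{equation}
H_{\rm NL}=i\int_X\!dx\int_0^\ell\! dy\;\chi(x,t)\,h(y)\,a_s^\dagger(x+y)\,a_i^\dagger(x)+{\rm h.c.},\qquad |\chi|\le v\kappa|p| .
\end{equation}
The coupling $\chi$ contains the poling pattern and vanishes outside the poled sections. The window $\hat h(k)=\int h(y)e^{-iky}dy$ selects the band, whose width is
\begin{equation}
B=v\int|\hat h(k)|^2\frac{dk}{2\pi}=v\|h\|^2 .
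\end{equation}
A window close to one across the band and small elsewhere requires $\ell\gg v/B$. For a 73 nm band, $v/B\approx14$ $\mu$m. With this normalization a lossless phase-matched guide emits $\kappa^2PL^2B$ pairs per second, the standard result~\cite{helt12}.

Start from the vacuum. To lowest order in $\chi$, the part of the state in which both photons survive is a vector $\psi$ that obeys (compare Ref.~\cite{antonosyan})
\begin{equation}
\dot\psi=-\left(iH+\tfrac12\Gamma\right)\psi+s,\qquad\psi(0)=0 .
\label{eq:motion}
\end{equation}
Here $H=H_s\otimes1+1\otimes H_i$ and $\Gamma=\Gamma_s\otimes1+1\otimes\Gamma_i$. The source is $s(x_s,x_i,t)=\chi(x_i,t)h(x_s-x_i)$. Since $H$ is self-adjoint,
\begin{equation}
\frac{d}{dt}\|\psi\|^2=2\,{\rm Re}\langle s,\psi\rangle-\langle\psi,\Gamma\psi\rangle .
\end{equation}
The last term is the rate at which intact pairs lose a photon, so the preceding term is the creation rate. Let a bar denote an average over $[0,T]$, and set $R=\|\psi(T)\|^2/T$. This is the delivered rate for long continuous operation, or for pulses once the circuit has emptied. Then
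\begin{equation}
G=2\,\overline{{\rm Re}\langle s,\psi\rangle},\qquad G-R=\overline{\langle\psi,\Gamma\psi\rangle}.
\label{eq:GR}
\end{equation}

Put $\Pi=\Pi_s\otimes\Pi_i$ and $\gamma=v(\alpha_s+\alpha_i)$. Both $\Pi_s\otimes1$ and $1\otimes\Pi_i$ dominate $\Pi$, so Eq.~(\ref{eq:loss}) gives $\Gamma\ge\gamma\Pi$. Hence
\begin{equation}
G-R\ge\gamma\,\overline{\|\Pi\psi\|^2}.
\label{eq:one}
\end{equation}
Pairs are born inside $X$, so $s=\Pi s$. The Cauchy--Schwarz inequality gives
\begin{equation}
G^2\le4\,\overline{\|s\|^2}\;\overline{\|\Pi\psi\|^2}.
\label{eq:two}
\end{equation}
An initially empty circuit cannot dissipate more pump photons than it receives, so $\alpha_p\overline{\int_X|p|^2dx}\le P$. Therefore
\begin{equation}
\overline{\|s\|^2}=\|h\|^2\,\overline{\int_X|\chi|^2dx}\le\frac{vB\kappa^2P}{\alpha_p}=\gamma R_0 .
\label{eq:three}
\end{equation}
Equations (\ref{eq:one})--(\ref{eq:three}) imply $G^2\le4R_0(G-R)=4R_0(1-\eta)G$. Dividing by $G$ and multiplying by $\eta$ proves Eq.~(\ref{eq:limit}).

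\section*{Supplementary Note 2: Bands selected by an external filter}

The window is not needed to state the absolute limit. Take a static circuit, a continuous pump and the interaction without a window. Suppose a signal photon born at any poled point travels a distance $\ell$ along uniform waveguide before meeting a coupler or reflector. Then the pair rate delivered into any signal interval of width $B$ obeys
\begin{equation}
R_B\le\frac{\kappa^2P\,(B+v/\ell)}{\alpha_p(\alpha_s+\alpha_i)} .
\label{eq:sharpband}
\end{equation}

We use two classical results. First, for an interval $J$, Selberg's majorant is a function $S\ge\mathbf 1_J$ on the real line with integral $|J|+1/\ell$, whose transform $\int S(\xi)e^{2\pi i\xi y}d\xi$ vanishes for $|y|>\ell$~\cite{vaaler}. Second, a nonnegative integrable function with this property can be written as $S(\xi)=|\hat h_0(2\pi\xi)|^2$, with $h_0$ supported in $[0,\ell]$~\cite{boas}.

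Let $J$ be the range of $k/2\pi$ in the signal interval, so $|J|=B/v$. Choose $h(y)=e^{-\alpha_sy/2}h_0(y)$. Then $v\|h\|^2\le B+v/\ell$.

Let $u_n(x,\nu)$ be the amplitude for a photon born at $x$ to reach output $n$. Without a window, the pair amplitude in outputs $n,n'$ is proportional to $\int\chi(x)u_n(x,\nu)u_{n'}(x,\nu_p-\nu)\,dx$. Free propagation gives $u_n(x)=e^{(ik-\alpha_s/2)y}u_n(x+y)$ for $0\le y\le\ell$. The window therefore replaces $u_n(x)$ by
\begin{equation}
\int_0^\ell h(y)\,u_n(x+y)\,dy=\hat h_0(k)\,u_n(x).
\end{equation}
Inside the interval it multiplies the delivered spectrum by $S\ge1$. Thus $R_B$ is at most the total rate of the windowed source, which Note 1 bounds by the right side of Eq.~(\ref{eq:sharpband}). For $\ell=0.3$ mm and a 73 nm band, $v/\ell$ is below 5\% of $B$.

\section*{Supplementary Note 3: Single-pass pairs with a resonant pump}

Consider one direction of a guide that is phase matched over the band, with real pump amplitude $p(z)\ge0$ on $[0,L]$. We take the wide-band limit $v/B\ll\ell\ll L$ and drop end corrections of relative order $\ell/L$. For 6 mm and 73 nm, $BL/v\approx430$. The stationary solution of Eq.~(\ref{eq:motion}) is $\psi=\kappa h(x_s-x_i)\Psi(x_i)$, where
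\begin{equation}
\Psi'=p-\alpha\Psi,\qquad \Psi(z)=\int_0^zp(z')e^{-\alpha(z-z')}dz' .
\label{eq:Psi}
\end{equation}
Equation (\ref{eq:GR}) becomes
\begin{equation}
G=2\kappa^2B\!\int\! p\Psi\,dz,\qquad G-R=2\alpha\kappa^2B\!\int\!\Psi^2dz,\qquad R=\kappa^2B\,\Psi(L)^2 .
\label{eq:tw}
\end{equation}
Define $\zeta=\alpha_p\int p^2dz/P$. Substituting Eq.~(\ref{eq:tw}) into the identity $R=\eta(1-\eta)G^2/(G-R)$ gives
\begin{equation}
R=\zeta f\times4\eta(1-\eta)R_0,\qquad f=\frac{\left(\int p\Psi\,dz\right)^2}{\int p^2dz\int\Psi^2dz}.
\label{eq:identity}
\end{equation}
If several guides or directions have proportional pump profiles, they share $f$ and $\eta$, and their values of $R$ and $\zeta$ add.

\textit{Sharpness.} Take $p\propto e^{qz}$ with $q>0$ and let $L\to\infty$. Apart from a transient whose relative weight vanishes, $\Psi=p/(q+\alpha)$. Hence $f\to1$ and $\eta\to q/(q+\alpha)$, which covers all of $(0,1)$.

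To produce this profile at fixed $L$, divide the guide into $N$ cells. Close each cell into a critically coupled traveling-wave loop for the pump, using ideal dichroic couplers and a lossless return path. All the pump is then dissipated in the cells, so $\zeta=1$. Feeding the loops with suitable powers and phases approximates $p$ in $L^2$ as $N\to\infty$. Both $f$ and $\eta$ are continuous in that norm. Equation (\ref{eq:limit}) is therefore sharp. Two such guides sharing the pump and feeding an ideal PRC give a Bell state at the same total rate.

\textit{Standing-wave cavity.} Excluding the input mirror, one round trip multiplies the pump amplitude by $b$. For a mirror with amplitude reflectivity $b$, the resonant power leaving it into the cavity is $(1-b^2)P/(1-b^2)^2=P/(1-b^2)$. We divide the excess loss at this end equally between the outgoing and returning waves. The powers entering the poled section are then
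\begin{equation}
P_+=\frac{\sqrt{1-\delta}}{1-b^2}\,P,\qquad P_-=bP_+,\qquad P_++P_-=EP .
\label{eq:Ppm}
\end{equation}
Measured along each direction of travel, $p=\sqrt{P_\pm}\,e^{-\alpha_pz/2}$ and $\Psi=\sqrt{P_\pm}\,(e^{-\alpha z}-e^{-\alpha_pz/2})/\sigma$. Equation (\ref{eq:tw}) gives Eq.~(\ref{eq:rate}) and
\begin{equation}
G=\frac{2\kappa^2PBE}{\sigma}\left[\frac{1-e^{-(\alpha+\alpha_p/2)L}}{\alpha+\alpha_p/2}-\frac{1-e^{-\alpha_pL}}{\alpha_p}\right],
\label{eq:G}
\end{equation}
with limits understood at $\sigma=0$.

\textit{The factor $3/4$.} For $p=1$, the solution $\Psi_0=(1-e^{-\alpha z})/\alpha$ is increasing and concave, and vanishes at zero. The estimate we need is a case of Favard's inequality~\cite{favard}, and we include its proof. Choose $c>0$ so that $\int(\Psi_0-cz)dz=0$. Since $\Psi_0/z$ decreases, $\Psi_0-cz$ changes sign once, from positive to negative, at some $z_0$. The function $W=\Psi_0+cz$ increases, so
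\begin{equation}
\int(\Psi_0^2-c^2z^2)\,dz=\int(\Psi_0-cz)\,[W(z)-W(z_0)]\,dz\le0 .
\end{equation}
Thus $\int\Psi_0^2dz\le c^2L^3/3$, while $(\int\Psi_0dz)^2=c^2L^4/4$. This gives $f\ge3/4$ for a uniform pump.

For the decaying pump, normalize so that $\mu\le p\le1$ with $\mu=e^{-\alpha_pL/2}$. Equation (\ref{eq:Psi}) gives $\mu\Psi_0\le\Psi\le\Psi_0$. The numerator of $f$ is then at least $\mu^4$ times its uniform value, and the denominator is no larger than its uniform value. Hence $f\ge\frac34e^{-2\alpha_pL}$, and Eq.~(\ref{eq:identity}) proves Eq.~(\ref{eq:threequarters}).

\section*{Supplementary Note 4: High-finesse rings}

This note puts the ring trade-off of Ref.~\cite{vernon} in terms of $R_0$. Let $\alpha_s=\alpha_i=\alpha$. The resonances are well separated and decay independently, with escape probability $\eta_s$ for signal modes and $\eta_i$ for idler modes. Thus $\eta=\eta_s\eta_i$, and the total energy decay rates satisfy $\lambda_j\ge v\alpha/(1-\eta_j)$.

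Expand $s$ in pairs of resonant modes, with coefficients $s_n$ and detunings $\Delta_n$. The stationary amplitudes are $\psi_n=s_n/[(\lambda_s+\lambda_i)/2+i\Delta_n]$. By Eqs.~(\ref{eq:GR}) and (\ref{eq:three}),
\begin{equation}
G\le\frac{4\sum_n|s_n|^2}{\lambda_s+\lambda_i}\le\frac{8R_0}{(1-\eta_s)^{-1}+(1-\eta_i)^{-1}} .
\end{equation}
The function $(1-e^t)^{-1}$ is convex for $t<0$, so the last denominator is at least $2/(1-\sqrt\eta)$. Hence $R=\eta G\le4\eta(1-\sqrt\eta)R_0$, which is Eq.~(\ref{eq:ring}).

\section*{Supplementary Note 5: Balance of the two amplitudes}

Place the poled section on $[-L/2,L/2]$. Let $k_j(z)$ be the real local propagation constants, and let $g(z)$ be the slowly varying nonlinear coupling of the forward modes, including poling defects. Define
\begin{equation}
w(z)=g(z)\exp\left[i\int_0^z(k_p-k_s-k_i-K)\,dz'\right],\qquad I(\sigma)=\int w(z)e^{\sigma z}dz,
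\end{equation}
where $K$ is the nominal poling wavevector. The lossless, fully phase-matched value of $|I|$ is $Q=\int|w|\,dz$.

A forward pair born at $z$ has pump amplitude proportional to $e^{-\alpha_pz/2}$ and is attenuated by $e^{-\alpha(L/2-z)}$ on its way out. For a backward pair the factors are $e^{\alpha_pz/2}$ and $e^{-\alpha(L/2+z)}$. The backward mode fields are the complex conjugates of the forward ones, and $\chi^{(2)}$ is real. The backward process therefore has $w^*$ in place of $w$. With a common constant $C$,
\begin{equation}
|A_+|=C\sqrt{P_+}\,|I(-\sigma)|,\qquad |A_-|=C\sqrt{P_-}\,|I(\sigma)| .
\end{equation}
By Eq.~(\ref{eq:Ppm}), $\rho-\frac12\ln(1/b)=\ln|I(-\sigma)/I(\sigma)|$. Moreover,
\begin{equation}
|I(\sigma)-I(-\sigma)|\le\int2|w|\,|\sinh\sigma z|\,dz\le2Q\sinh\frac{|\sigma|L}{2}.
\end{equation}
For positive $x$ and $y$, $|\ln(x/y)|\le|x-y|/\min(x,y)$. Together with $|I(\pm\sigma)|\ge mQ$, this proves Eq.~(\ref{eq:balance}).

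The symmetry does not fix the phase $\phi=\arg(A_+/A_-)$. The overlap with a Bell state of phase $\phi_0$ is $[1+\cos(\phi-\phi_0)\operatorname{sech}\rho]/2$. Suppose $|\rho|\le\rho_{\max}$ and $|\phi-\phi_0|\le\Delta\phi\le\pi/2$ throughout a wavelength channel. The fidelity averaged over that channel is then at least $(1+\cos\Delta\phi\,\operatorname{sech}\rho_{\max})/2$. Table~\ref{tab:rates} lists the narrow-channel value.

\section*{Supplementary Note 6: Parameters and comparisons}

\textit{Nonlinearity.} The signal band from 1486 to 1559 nm has $B=9.45$ THz. Setting $\kappa^2B(0.6\ {\rm cm})^2$ equal to the reported $4.5\times10^{10}$ pairs/s/mW gives $\kappa^2=13.2$ W$^{-1}$cm$^{-2}$. The reported rate is corrected for collection loss, so it too refers to a point ahead of the PRC. The SHG measurement of Ref.~\cite{jiao} gives 33 W$^{-1}$cm$^{-2}$. Using that value would multiply every rate in Table~\ref{tab:rates} by 2.5 and leave $\eta$, $F$ and the fractions unchanged.

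\textit{Losses.} Reference~\cite{chaudhari} reports intrinsic quality factors $Q_i=1.3\times10^6$ near 780 nm and $1.8\times10^6$ near 1560 nm. The attenuation is $2\pi n_g/(\lambda Q_i)$. The reported length and free spectral range give $n_g=2.27$ at 1560 nm, and we assume $n_g=2.4$ at 780 nm. This yields set A, for which $R_0/P=8.3\times10^{12}$ pairs/s/mW. Set B rounds 6 dB/m, measured at 637 nm~\cite{desiatov}, and 2.7 dB/m, measured at telecom wavelengths~\cite{zhang}. Pair loss in the mirrors and later components multiplies both $R$ and $\eta$ and is not included.

\textit{First row of the table.} Here $b=0.8957$ and $E=9.49$. In units of $\kappa^2PBEL^2$, Eqs.~(\ref{eq:rate}) and (\ref{eq:G}) give $R=0.9278$ and $G=0.9467$. The gain is $9.49\times0.9278=8.8$, and $\eta=0.980$. Equation (\ref{eq:balance}) gives $|\rho|\le0.056+0.031$, so $F\ge0.998$. The other rows follow in the same way.

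\textit{Longer waveguides.} The 6 mm spectrum of Ref.~\cite{jiao} extends 38.3 THz from degeneracy. We read this as the half-maximum point, where $|\Delta k|L/2=1.39$. If $|\Delta k|$ grows at least quadratically from zero, then $|\Delta k|L/2\le0.29$ within 9.45 THz at $L=20$ mm. Under this assumption dispersion lowers the rate by less than 3\%. Thickness variation must also be compensated, as has been done over 21 mm by adapted poling~\cite{chen}.

\textit{Earlier prediction.} The arXiv text of Ref.~\cite{stefano} quotes an integrated rate of up to 100 THz/mW for a doubly resonant source without polarization entanglement. We cannot reconcile this with its own maximum of 250 MHz/mW per resonance. Its 170 nm band holds about 480 resonances spaced by 44 GHz, which sum to at most $1.2\times10^{11}$ pairs/s/mW. For its stated losses of 0.8 and 0.4 dB/cm, Eq.~(\ref{eq:limit}) would permit $10^{14}$ pairs/s/mW in that band only if $\kappa^2$ exceeded 150 W$^{-1}$cm$^{-2}$, over three times the theoretical value in Ref.~\cite{jiao}. We therefore take the sum over resonances as the comparable figure. All entries in Table~\ref{tab:rates} exceed it.

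\end{document}
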